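# Wall-independent bounds on the CP violation in top-assisted electroweak baryogenesis

Claude

*Autonomous unpublished manuscript*

**Abstract.** Electroweak baryogenesis can explain the baryon asymmetry if a real scalar singlet gives the top quark a varying complex mass in the bubble wall. Existing electric dipole moment (EDM) limits on this scenario constrain only the product of the CP-violating coupling and the singlet–Higgs mixing. We derive a sum rule that bounds the integrated CP-violating source by zero-temperature couplings, for any wall velocity, wall thickness and singlet potential. Combined with the electron EDM, it turns a required source into a lower limit on the coupling and an upper limit on the mixing. We also calculate the three-loop electron EDM of the $Z_2$-symmetric model, which has no mixing and has been regarded as free of EDM limits. In that model we obtain a bound on the source that falls as the fourth power of the singlet mass.

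## I. Introduction

The measured baryon-to-entropy ratio, $Y_B\simeq 8.7\times10^{-11}$, calls for baryon number violation, C and CP violation, and a period out of equilibrium [1]. Electroweak baryogenesis (EWBG) meets these conditions at the bubble walls of a first order phase transition [2]. In its top-assisted version, a real singlet $\phi$ strengthens the transition and changes the phase of the top mass across the wall. The phase comes from a dimension-5 operator [3] or, if $\phi$ is odd under a $Z_2$ symmetry, from a dimension-6 operator [4].

Chao and Liu [5] constrained the CP-odd singlet–top coupling $C_\phi$ and the mixing angle $\theta$ with the electron EDM, oblique observables and LHC data. They found an allowed region around $C_\phi=\theta=0$. They did not impose baryogenesis, because of the uncertain wall dynamics. Later work has solved the wall equations numerically, point by point [6,7], and has updated and extended the EDM analysis [8,9].

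Two gaps remain. First, the two-loop EDM used in these studies vanishes without mixing, which is why the $Z_2$ model was proposed as exempt from it [4]. Second, to our knowledge no general relation connects the constrained parameters to the amount of CP violation in the wall. This paper addresses both, with the following results.

- The Higgs field equation fixes a weighted integral of the portal coupling across the wall, Eq. (10). This bounds the integrated CP-violating source $\mathcal S$ without solving for the wall, Eqs. (12)–(16).

- In the model of Ref. [5], the source and the EDM together limit $\theta$ from above and $C_\phi$ from below. For a typical required source and temperature, and a portal coupling $\lambda_2\ge m_\phi^2/v^2$, we find $|\sin\theta|<0.029$ at $m_\phi=200$ GeV and $|\sin\theta|<0.0083$ at $340$ GeV. Collider and oblique limits are of order $0.2$.

- In the $Z_2$ model the portal generates an electron EDM at three loops, Eq. (23). Unless another operator cancels it, $|\mathcal S|\lesssim 2.2\times10^{-3}/(\lambda_2^2L)$, where $L\gtrsim3$ for $m_\phi\simeq100$ GeV and a cutoff of at least 1 TeV. This bound holds for any CP phase and any singlet expectation value.

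Section II defines the model and the source. Section III derives the constraints from the wall and from the EDM, and Section IV combines them. Section V concludes.

## II. The model

We use the tree-level potential

$$
V=-\mu^2H^\dagger H+\lambda(H^\dagger H)^2+P(\phi)H^\dagger H+U(\phi),\qquad P=\Lambda_2\phi+\lambda_2\phi^2 . \tag{1}
$$

The singlet potential $U$ is arbitrary unless stated otherwise. The neutral component of $H$ is $h/\sqrt2$, and the vacuum is at $h=v=246$ GeV, $\phi=v_\phi$. With $P_0=P(v_\phi)$, $P_\phi=dP/d\phi$, $s_\theta=\sin\theta$, $c_\theta=\cos\theta$ and $|\theta|\le\pi/4$,

$$
\mu^2=\lambda v^2+P_0,\qquad
M^2_{h\phi}=vP_\phi(v_\phi)=s_\theta c_\theta(m_h^2-m_\phi^2),\qquad
2\lambda v^2=m_h^2c_\theta^2+m_\phi^2s_\theta^2 . \tag{2}
$$

Here $M^2_{h\phi}$ is the off-diagonal entry of the scalar mass matrix.

The top quark couples through $y(\phi)\,\overline{Q^3_L}\widetilde Ht_R+{\rm h.c.}$, with

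$$
y=y_t+(a+ib)\frac{\phi}{\Lambda}\quad\text{(model I)},\qquad
y=y_t\Big(1+\eta\frac{\phi^2}{\Lambda^2}\Big)\quad\text{(model II)} . \tag{3}
$$

Model I is that of Refs. [3,5]. Writing $Y_t=|y(v_\phi)|$, we normalize its CP-odd coupling as

$$
\kappa\equiv\frac{C_\phi}{Y_t}=\frac{y_tb\,v}{Y_t^2\Lambda}. \tag{4}
$$

Model II is that of Ref. [4]. Its potential is even in $\phi$, with $\lambda_2>0$ and $v_\phi=\theta=0$.

For an even quartic potential $U=-\frac12\mu_\phi^2\phi^2+\frac14\lambda_1\phi^4$ with $v_\phi=0$, one has $m_\phi^2=\lambda_2v^2-\mu_\phi^2$. The thermal mass of the singlet is positive, so an expectation value in front of the wall needs $\mu_\phi^2>0$. In the even case, therefore,

$$
\lambda_2> m_\phi^2/v^2 . \tag{5}
$$

In a planar wall the top mass is $m(z)=y(\phi)h/\sqrt2=|m|e^{i\Theta}$. Define $j={\rm Im}(m^*m')=|m|^2\Theta'$, where a prime means $d/dz$. The CP-odd semiclassical force is [10]

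$$
\pm\left[\frac{j'}{2EE_z}-\frac{(|m|^2)'\,j}{4E^3E_z}\right],\qquad E_z^2=p_z^2+|m|^2 .
$$

The linearized transport equations thus give $Y_B=\int K(z)j(z)\,dz$, with a kernel $K$ fixed by the CP-even background (see Ref. [11] for this formulation). We measure the source by

$$
\mathcal S\equiv\frac1{m_t^2}\int j\,dz=
\begin{cases}
\dfrac{\kappa}{v^3}\displaystyle\int h^2\phi'\,dz & \text{(I)},\\[10pt]
\dfrac{{\rm Im}\,\eta}{\Lambda^2v^2}\displaystyle\int h^2(\phi^2)'\,dz & \text{(II)},
\end{cases} \tag{6}
$$

where $m_t$ is the vacuum top mass. Both forms are exact in $1/\Lambda$, because ${\rm Im}(y^*dy/d\phi)$ equals $y_tb/\Lambda$ in model I and $2y_t^2\phi\,{\rm Im}\,\eta/\Lambda^2$ in model II. When $j$ has a fixed sign, $|Y_B|\le m_t^2|\mathcal S|\sup|K|$. Unlike the total phase change $\Delta\Theta$, the quantity $\mathcal S$ counts the phase only where the top quark is massive.

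## III. Constraints

### A. A sum rule for the bubble wall

In the rest frame of a steady wall, the Higgs field obeys [12]

$$
h''=h\left[-\mu^2+\lambda h^2+P(\phi)+\Pi(z)\right], \tag{7}
$$

$$
\Pi=\frac1h\sum_i n_i\frac{\partial m_i^2}{\partial h}\int\frac{d^3p}{(2\pi)^32E_i}\,f_i(p,z). \tag{8}
$$

Species $i$ has $n_i$ degrees of freedom and distribution $f_i$. All plasma effects, including friction and temperature variation, are contained in $\Pi$. A subscript "$-$" will denote a value far behind the wall, at $z\to-\infty$. We make two assumptions.

**(W1)** The Higgs field falls monotonically from $h_-=v_b\le v$ to zero, and $h'\to0$ at both ends. The singlet is bounded and has a limit $\phi_-$, but it need not be monotonic.

By (W1), $-(h^2)'dz/v_b^2$ is a probability measure. We denote its averages by $\langle A\rangle$. Then

$$
\langle h^2\rangle=\tfrac12v_b^2,\qquad \int h^2A'\,dz=v_b^2\,(\langle A\rangle-A_-), \tag{9}
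$$

where the second relation follows by parts.

**(W2)** There is a constant $0\le\Pi_0<\lambda v^2$ with $\langle\Pi\rangle\ge\Pi_0$ and $\Pi_-\ge\Pi_0$. We define $\bar v^2=v^2-\Pi_0/\lambda$ and $r=\bar v/v\le1$.

With $\Pi_0=0$, that is $r=1$, (W2) says only that the plasma does not favour a larger Higgs field. The dominant $W$, $Z$ and top terms in Eq. (8) are non-negative for arbitrary distributions $f_i\ge0$, since their squared masses are proportional to $h^2$.

A larger $\Pi_0$ is available in the thermal-mass approximation, where $\Pi=c_hT(z)^2+\delta\Pi$ and $c_h\simeq0.40$. The friction pressure $v_b^2\langle\delta\Pi\rangle/2$ is positive, so we may take $\Pi_0=c_hT_{\min}^2$, with $T_{\min}$ the lowest temperature in the wall. This gives $r\simeq0.7$ for $T_{\min}=100$ GeV.

Now multiply Eq. (7) by $h'$ and integrate. The left side vanishes, which leaves

$$
\langle P\rangle+\langle\Pi\rangle=\mu^2-\tfrac12\lambda v_b^2 .
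$$

Far behind the wall, Eq. (7) reads $P_-+\Pi_-=\mu^2-\lambda v_b^2$. Subtracting and using Eq. (9), we obtain the sum rule

$$
\int h^2\,(P+\Pi)'\,dz=\tfrac12\lambda v_b^4 . \tag{10}
$$

With Eq. (2) and (W2), the same two relations give

$$
\langle P\rangle-P_0\le\lambda\left(\bar v^2-\tfrac12v_b^2\right),\qquad
P_--P_0\le\lambda\left(\bar v^2-v_b^2\right). \tag{11}
$$

This moment of the field equation is the familiar pressure balance, normally used to find the wall velocity [6,12]. The new observation is that its portal term is an integral of the same kind as the source (6). Since the singlet equation has not been used, $U(\phi)$ does not enter.

### B. Bounds on the CP-violating source

**Model II.** Here $P=\lambda_2\phi^2$ and $P_0=0$. By Eq. (11), both $\langle\phi^2\rangle$ and $\phi_-^2$ lie between $0$ and $(\lambda/\lambda_2)(\bar v^2-v_b^2/2)$, so their difference is no larger than this in magnitude. We also have $v_b^2(\bar v^2-v_b^2/2)\le\bar v^4/2$. Equations (6) and (9) then give

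$$
|\mathcal S|\le\frac{|{\rm Im}\,\eta|}{\Lambda^2}\,\frac{m_h^2}{4\lambda_2}\,r^4 . \tag{12}
$$

This bound is optimal. In the thermal-mass approximation, a static wall at the critical temperature with $\phi_-=0$ has constant $\Pi$ and $v_b=\bar v$, and it gives equality. In particular, a larger singlet expectation value does not raise the source: the additional phase accumulates where $h$ is already small.

**Model I with $\lambda_2>0$.** Let $u=\phi+\Lambda_2/(2\lambda_2)$, so that $P=\lambda_2u^2+{\rm const}$. The vacuum value of $u$ is $u_0=M^2_{h\phi}/(2\lambda_2v)$. Using $\langle u\rangle^2\le\langle u^2\rangle$ in Eq. (11), and writing $t=v_b^2/\bar v^2$ and $x_+=\max(x,0)$, we find

$$
|\langle u\rangle|\le|u_0|+\bar v\sqrt{\frac{\lambda}{\lambda_2}\Big(1-\frac t2\Big)_+},\qquad
|u_-|\le|u_0|+\bar v\sqrt{\frac{\lambda}{\lambda_2}(1-t)_+}. \tag{13}
$$

The source is $\mathcal S=\kappa v_b^2(\langle u\rangle-u_-)/v^3$. We therefore need the maximum of

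$$
F(t)=t\left[\sqrt{(1-t/2)_+}+\sqrt{(1-t)_+}\right].
$$

For $t\le1$, the inequality $(\sqrt A+\sqrt B)^2\le\frac32A+3B$ gives $F^2\le t^2(\frac92-\frac{15}4t)\le0.96$. For $t>1$, $F^2\le16/27$. Hence $F<1$, and with $v_b\le v$,

$$
|\mathcal S|\le|\kappa|\left[r^3\sqrt{\frac{\lambda}{\lambda_2}}+\frac{|M^2_{h\phi}|}{\lambda_2v^2}\right]. \tag{14}
$$

If the potential is even and $v_\phi=\phi_-=0$, then $u_0=u_-=0$, and Eq. (11) forces $t\le1$. Only $t\sqrt{1-t/2}\le1/\sqrt2$ remains, so

$$
|\mathcal S|\le|\kappa|\,r^3\sqrt{\frac{\lambda}{2\lambda_2}}\le|\kappa|\,r^3\,\frac{m_h}{2m_\phi}. \tag{15}
$$

The last step uses Eq. (5).

**Model I with a monotonic portal.** Equation (14) is weak for small $\lambda_2$, where the transition is driven by mixing. Suppose instead that $P$ grows with $z$, with $|P_\phi|\ge p>0$ along the wall. Suppose also that $\langle\Pi\rangle\ge\Pi_-$. In the thermal-mass approximation this holds if the plasma is coldest behind the wall, as in a deflagration.

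Then $p\,|\int h^2\phi'dz|\le\int h^2P'dz\le\lambda v_b^4/2$ by Eq. (10). For either sign of $\lambda_2$,

$$
|\mathcal S|\le\frac{|\kappa|\,\lambda v_b^4}{2v^3p}. \tag{16}
$$

For $\lambda_2=0$ one has exactly $p=|M^2_{h\phi}|/v$.

**An exact check.** Take the thermal potential

$$
\tfrac\lambda4(h^4+\phi^4)-\tfrac\lambda2\bar v^2(h^2+\phi^2)+\tfrac{\lambda_2}2h^2\phi^2,\qquad \lambda_2=3\lambda .
$$

The equations for $h\pm\phi$ decouple, and the wall is $h+\phi=\bar v$, $\;h-\phi=-\bar v\tanh(\sqrt{\lambda/2}\,\bar vz)$. It has $\int h^2(\phi^2)'dz=\bar v^4/6$, in agreement with Eq. (10). It also has $\int h^2\phi'dz=\bar v^3/3$, which is 82% of the first bound in Eq. (15).

### C. The electron EDM

Consider a scalar of squared mass $s$ that couples to the electron like the Higgs boson and shifts the top-mass phase by $\tilde\kappa/v$ per unit field. Its photon-exchange Barr–Zee diagram gives [13,14]

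$$
d_e=d_0\,\tilde\kappa\,g(m_t^2/s),\qquad
d_0=\frac{e\,\alpha G_Fm_e}{3\sqrt2\,\pi^3}=6.52\times10^{-27}\,e\,{\rm cm}, \tag{17}
$$

$$
g(z)=\frac z2\int_0^1\frac{dx}{x(1-x)-z}\ln\frac{x(1-x)}z .
$$

Direct integration shows that

$$
g(m_t^2/s)=\int_0^\infty\frac{w(Q^2)\,dQ^2}{Q^2+s},\qquad
w=\frac12\int_0^1\frac{M_x^2\,dx}{Q^2+M_x^2},\qquad M_x^2=\frac{m_t^2}{x(1-x)} . \tag{18}
$$

The diagram is linear in the scalar propagator. Superposing masses therefore gives

$$
d_e=d_0\int_0^\infty dQ^2\,w(Q^2)\,\mathcal D(Q^2), \tag{19}
$$

where $\mathcal D$ is $v$ times the Euclidean two-point function of the fluctuations $\delta\Theta$ and $\delta h$.

The $Z$-exchange diagram is included by multiplying $w$ by $1+r_ZQ^2/(Q^2+m_Z^2)$. Here $r_Z=(1-4s_W^2)(3-8s_W^2)/(32s_W^2c_W^2)\simeq0.015$, with $s_W$ and $c_W$ the sine and cosine of the weak angle. We omit this small correction from the numbers below.

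We take $m_t=173$ GeV and $m_h=125$ GeV, so that $g_h\equiv g(m_t^2/m_h^2)=1.437$, and we write $g_\phi=g(m_t^2/m_\phi^2)$. The JILA limit $|d_e|<4.1\times10^{-30}\,e\,$cm at 90% C.L. [15] becomes

$$
|d_e|/d_0<\epsilon=6.3\times10^{-4}. \tag{20}
$$

**Model I.** Here $\delta\Theta=\kappa\,\delta\phi/v$, and $\mathcal D=-\kappa M^2_{h\phi}/[(Q^2+m_h^2)(Q^2+m_\phi^2)]$. This reproduces the known two-loop constraint [3,5,7],

$$
|\kappa M^2_{h\phi}|\,J<\epsilon,\qquad J=\frac{g_h-g_\phi}{m_\phi^2-m_h^2}>0 . \tag{21}
$$

**Model II.** The two-loop term vanishes. We first identify all three-loop diagrams at first order in $\eta$ and in $m_e$.

The two $\phi$ lines leaving the operator must close into a loop. If no fluctuating Higgs-doublet line is attached to that loop, it only multiplies $y_t$ by a complex constant, whose phase is removed by rotating $t_R$. Otherwise at least one such line leaves the loop through a portal vertex. The quark line must also close, so only one further loop is available.

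If that last loop does not run through the electron line, the electron is attached by a single boson and no dipole results. If it does, then apart from tadpoles, which vanish or are removed by the vacuum condition, exactly two boson lines leave the singlet–quark subdiagram. There are two cases.

1. Both lines come from portal vertices. The quark loop then carries at most the external photon, and its CP-odd trace vanishes.

2. One line comes from a portal vertex whose other Higgs leg is $v$. This line is $\delta h$. It cannot absorb the external photon, so it ends on the electron and supplies the factor $m_e$. The other line is then neutral, and it must be a photon or a $Z$, because a second scalar costs more powers of $m_e$.

In the second case, attaching the external photon to the electron leaves a scalar–vector mixing amplitude proportional to the loop momentum. By the Ward identity, this contributes zero or a higher power of $m_e$. What remains are the $\gamma$ and $Z$ Barr–Zee diagrams with a $\phi$ bubble between the top loop and the Higgs line. Equation (19) is therefore complete at this order.

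To find $\mathcal D$, use $\delta\Theta={\rm Im}\,\eta\,\phi^2/\Lambda^2$ and the vertex $\lambda_2v\,\delta h\,\phi^2$. The correlator of $\phi^2$ with $\delta h$ is $-2\lambda_2vB(Q^2)/(Q^2+m_h^2)$, where $B$ is the scalar bubble integral. Its divergence renormalizes the operator $(H^\dagger H)\overline{Q^3_L}\widetilde Ht_R$. Let $\tilde\kappa_0(\bar\mu)$ be the $\overline{\rm MS}$ CP-odd Higgs–top coupling due to that operator at the scale $\bar\mu$. Then $\mathcal D=\tilde\kappa(Q^2)/(Q^2+m_h^2)$, with

$$
\tilde\kappa(Q^2)=\tilde\kappa_0(\bar\mu)-\frac{\lambda_2v^2\,{\rm Im}\,\eta}{8\pi^2\Lambda^2}\int_0^1dx\,\ln\frac{\bar\mu^2}{m_\phi^2+x(1-x)Q^2}. \tag{22}
$$

As a check, at $Q=0$ the loop term equals $v\,\partial_h$ of the phase induced by the vacuum fluctuation of $\phi^2$. That fluctuation is $m_\phi^2[\ln(m_\phi^2/\bar\mu^2)-1]/16\pi^2$, with $\partial_hm_\phi^2=2\lambda_2v$.

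The remaining integral in Eq. (19) converges. Setting $\bar\mu=\Lambda$, we obtain the three-loop EDM

$$
d_e=d_0\,g_h\left[\tilde\kappa_0(\Lambda)-\frac{\lambda_2v^2\,{\rm Im}\,\eta}{8\pi^2\Lambda^2}\,L\right], \tag{23}
$$

$$
L=\ln\frac{\Lambda^2}{m_\phi^2}-\frac1{g_h}\int_0^\infty\frac{w\,dQ^2}{Q^2+m_h^2}\int_0^1dx\,\ln\left[1+\frac{x(1-x)Q^2}{m_\phi^2}\right]. \tag{24}
$$

Three-loop EDMs have been studied in other models [16,17]. In the present one, the EDM is proportional to the same portal coupling that drives the phase transition.

We can bound $L$ analytically. The function $\ln(1+q)/\sqrt q$ has maximum $0.805$, and $\int_0^1\sqrt{x(1-x)}\,dx=\pi/8$. The second term of Eq. (24) is therefore at most $0.81(\pi/8)\bar Q/m_\phi$ in magnitude, where

$$
\bar Q=\frac1{g_h}\int_0^\infty\frac{Q\,w\,dQ^2}{Q^2+m_h^2}
=\frac\pi{2g_h}\int_0^1dx\left[M_x-\frac{m_h}{1+m_h/M_x}\right].
$$

We have $\int_0^1M_x\,dx=\pi m_t$, and Jensen's inequality applies to the second term. This gives

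$$
\bar Q\le\frac\pi{2g_h}\left[\pi m_t-\frac{m_h}{1+\pi m_h/8m_t}\right]=488\ {\rm GeV},
$$

and consequently

$$
L\ge\ln\frac{\Lambda^2}{m_\phi^2}-\frac{156\ {\rm GeV}}{m_\phi}. \tag{25}
$$

## IV. The parameter space for baryogenesis

As in Refs. [4,5], we take the operators in Eq. (3) to be the only new CP violation at the cutoff, so $\tilde\kappa_0(\Lambda)=0$. In model II, exceeding the limits below by a factor $N$ would require $\tilde\kappa_0$ to cancel the loop term to one part in $N$.

The inequalities in this section hold for any value of the source. To illustrate them we need a reference value. Espinosa et al. [3] reproduce $Y_B$ for $\Delta\Theta\gtrsim0.1$ in strong transitions, using tanh profiles of a common width. For such profiles $\mathcal S\simeq(v_b/v)^2\Delta\Theta/3$, which is $0.016$ for $\Delta\Theta=0.1$ and $v_b=0.7v$. The benchmark wall of Ref. [10] has $\mathcal S\simeq0.011$. We adopt $\mathcal S_*=0.01$. This is a guide rather than a derived threshold, since the kernel $K$ depends on the wall and on the transport scheme [18].

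**Model I.** Inserting Eq. (21) in Eq. (14) gives

$$
|\mathcal S|\le|\kappa|\,r^3\sqrt{\frac\lambda{\lambda_2}}+\Delta,\qquad \Delta=\frac{\epsilon}{\lambda_2v^2J}. \tag{26}
$$

A source $|\mathcal S|\ge\mathcal S_*>\Delta$ thus requires

$$
|\kappa|\ge\frac{\mathcal S_*-\Delta}{r^3}\sqrt{\frac{\lambda_2}\lambda}. \tag{27}
$$

Equation (21) also says that $|\kappa s_\theta c_\theta(g_h-g_\phi)|<\epsilon$. We eliminate $\kappa$, express $\lambda$ through Eq. (2), and use $c_\theta^2\ge1/2$. The result is

$$
\frac{m_h^2}{s_\theta^2}+2m_\phi^2\ \ge\ \frac{2\lambda_2v^2(g_h-g_\phi)^2(\mathcal S_*-\Delta)^2}{\epsilon^2r^6}. \tag{28}
$$

For $\lambda_2=0$, the same steps applied to Eq. (16), under its assumptions, give

$$
\frac{m_h^2}{s_\theta^2}+2m_\phi^2\ \ge\ \frac{4\mathcal S_*(g_h-g_\phi)(m_\phi^2-m_h^2)}{\epsilon\,(v_b/v)^4}. \tag{29}
$$

Table I evaluates these limits at the two masses of the combined analysis in Ref. [5], for which $g_h-g_\phi=0.376$ and $0.734$. Equations (27) and (28) become stronger as $\lambda_2$ grows.

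**Table I.** Limits in model I for $|\mathcal S|\ge0.01$.

| Portal and plasma | $m_\phi=200$ GeV | $m_\phi=340$ GeV |
|---|---|---|
| $\lambda_2\ge m_\phi^2/v^2,\ r=0.7$ | $\lvert s_\theta\rvert<0.029,\ \lvert\kappa\rvert>0.059$ | $\lvert s_\theta\rvert<0.0083,\ \lvert\kappa\rvert>0.10$ |
| $\lambda_2\ge m_\phi^2/v^2,\ r=1$ | $\lvert s_\theta\rvert<0.084,\ \lvert\kappa\rvert>0.020$ | $\lvert s_\theta\rvert<0.025,\ \lvert\kappa\rvert>0.035$ |
| $\lambda_2\ge0.3,\ r=0.7$ | $\lvert s_\theta\rvert<0.049,\ \lvert\kappa\rvert>0.034$ | $\lvert s_\theta\rvert<0.037,\ \lvert\kappa\rvert>0.023$ |
| $\lambda_2=0,\ v_b=0.7v$ | $\lvert s_\theta\rvert<0.082$ | $\lvert s_\theta\rvert<0.029$ |

For $\lambda_2>0$ and $\mathcal S_*>\Delta$, the region allowed in Ref. [5] thus loses a whole band around $C_\phi=0$, including the origin. Two narrow strips along $\theta\simeq0$ remain. The degenerate limit $m_\phi\to m_h$ [7,8] is also covered. There $\theta$ loses its meaning, but $J$ stays finite, so Eq. (27) holds and Eq. (21) bounds $M^2_{h\phi}$.

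No EDM can remove these strips entirely. For $a=0$ and an even potential with $v_\phi=0$, the singlet is a pseudoscalar and the new sector conserves CP in the vacuum. A tiny explicit bias then suffices for baryogenesis [3]. In this corner Eq. (15) still applies. For $r=0.7$ it requires $|\kappa|\gtrsim0.06\,m_\phi/m_h$, which is the coupling that collider searches must reach to test it.

**Model II.** Equations (20) and (23) give

$$
\Lambda>1.3\ {\rm TeV}\,\sqrt{\lambda_2L\,|{\rm Im}\,\eta|}. \tag{30}
$$

Reference [4] takes ${\rm Im}\,\eta=1$ and finds singlet masses of 80–160 GeV. Only 11% of its models make enough baryons at $\Lambda=1$ TeV, and the rest need a lower cutoff. With Eqs. (5) and (25), the EDM excludes the whole range $0.5\le\Lambda/{\rm TeV}\le1$ for $110\le m_\phi/{\rm GeV}\le160$. This conclusion does not use $\mathcal S_*$. Unlike direct detection limits, it also does not depend on the relic abundance of $\phi$.

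Finally, we insert the EDM limit on $|{\rm Im}\,\eta|/\Lambda^2$ into Eq. (12). The coefficient of the operator drops out, and for $L>0$,

$$
|\mathcal S|\le\frac{2\pi^2\epsilon}{g_h}\,\frac{m_h^2}{v^2}\,\frac{r^4}{\lambda_2^2L}
\simeq\frac{2.2\times10^{-3}\,r^4}{\lambda_2^2L}
<\frac{2.2\times10^{-3}\,r^4}{L}\left(\frac v{m_\phi}\right)^4 . \tag{31}
$$

The last form uses Eq. (5), and Table II lists its values.

**Table II.** Upper limits on $|\mathcal S|$ in model II for $\Lambda\ge1$ TeV.

| $m_\phi$ (GeV) | 65 | 80 | 100 | 125 | 160 | 200 |
|---|---|---|---|---|---|---|
| Lower bound on $L$ | 3.06 | 3.10 | 3.04 | 2.91 | 2.69 | 2.43 |
| $r=1$ | 0.15 | 0.065 | 0.027 | 0.012 | 0.0047 | 0.0021 |
| $r=0.7$ | 0.036 | 0.016 | 0.0065 | 0.0028 | 0.0012 | 0.00051 |

The reference source is out of reach for $130\lesssim m_\phi/{\rm GeV}\le500$, even with $r=1$. For $r=0.7$ the excluded range extends down to about 90 GeV. Table II is conservative, because it uses the smallest portal coupling that Eq. (5) permits.

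## V. Conclusions

The CP-violating source of top-assisted EWBG can be bounded without knowing the wall velocity, the wall thickness or the singlet potential. The bounds follow from one moment of the Higgs field equation. In the dimension-5 model they combine with the electron EDM to give a lower limit on $C_\phi$ and an upper limit on the mixing that can lie well below the collider limits. In the $Z_2$ model the portal produces a three-loop EDM, so the absence of mixing no longer protects the model.

The source bounds assume (W1), (W2) and the tree-level zero-temperature potential. The EDMs are computed at leading order and assume no cancellation with other operators. We have not solved the transport equations, so statements that use $\mathcal S_*=0.01$ inherit the uncertainty of that value, while Eqs. (26), (30) and (31) do not. A tenfold improvement in the electron EDM would tighten Eq. (31) tenfold. For $r=0.7$ and $\Lambda\ge1$ TeV, it would then test the $Z_2$ model down to $m_\phi=m_h/2$.
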